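\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{col}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{pik}{Pikhurko's Problem (2004)}
\newtheorem*{tuz}{Tuza's Local Density Conjecture (1992)}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\poly}{\mathrm{poly}(D)}
\newcommand{\claim}[1]{\medskip\noindent\emph{Claim #1:}}
\newcommand{\pf}{\smallskip\noindent\emph{Proof:} }
\newcommand{\done}{\hfill{\scriptsize$\blacksquare$}\medskip}

\title{The order of magnitude of $sat(n,\mathcal{F})$ for hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For a family $\cF$ of $r$-uniform hypergraphs, $sat(n,\cF)$ is the least size of an edge-maximal $\cF$-free $r$-uniform hypergraph of order $n$. The bound $sat(n,\cF)=O(n^{r-1})$ was proved by K\'aszonyi and Tuza for all families of graphs and by Pikhurko for finite families of hypergraphs. Pikhurko asked whether it holds for all families. We show that it fails for every $r\geq3$, and that no fixed function of the form $n^{r-1+o(1)}$ can replace it. For finite families, we determine which rational numbers occur as the exponent of $sat(n,\cF)$ when $r\geq 3$: they are $0$ and all the rationals in $[1,r-1]$. Lastly, for all $r,\ell\geq3$ we construct a single hypergraph $F$ with $sat(n,F)=\Theta(n^{r-2+1/\ell})$. This disproves Tuza's conjecture that the order of magnitude of $sat(n,F)$ is given by the local density of $F$.
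\end{abstract}

\section{Introduction}

An \emph{$r$-graph} is an $r$-uniform hypergraph. Let $\cF$ be a family of $r$-graphs and let $H$ be an $r$-graph that is $\cF$-free, that is, contains no member of $\cF$. We call an $r$-set $e$ of vertices \emph{blocked} if $H+e$ contains a member of $\cF$, and we call $H$ \emph{$\cF$-saturated} if all its non-edges are blocked. The \emph{saturation number} $sat(n,\cF)$ is the least number of edges that an $\cF$-saturated $r$-graph of order $n$ can have. We abbreviate $sat(n,\{F\})$ to $sat(n,F)$. The subject is surveyed in \cite{Survey}.

For graphs, the possible orders of magnitude of $sat(n,\cF)$ are well understood. K\'aszonyi and Tuza \cite{KT} proved the bound $O(n)$ for every family, finite or not. Calbet and Freschi \cite{CF} showed that this is almost the only restriction on arbitrary families. For finite families the saturation number is either bounded or linear, and the difficult questions concern the leading coefficient. These are answered in \cite{CF} in the range $sat(n,\cF)\leq n+o(n)$.

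For $r\geq3$ the order of magnitude is itself the issue. Bollob\'as \cite{Bol} determined the saturation numbers of cliques, which have order $n^{r-1}$. Tuza \cite{Tuza88} conjectured that $sat(n,F)=O(n^{r-1})$ for every $r$-graph $F$, and Pikhurko \cite{Pik1} proved this for all finite families. He then asked whether the theorem of K\'aszonyi and Tuza extends in full (see \cite{Pik2,Survey}).

\begin{pik}
Is $sat(n,\cF)=O(n^{r-1})$ for every infinite family $\cF$ of $r$-graphs?
\end{pik}

For a single $r$-graph $F$ with at least two edges, Tuza proposed a formula for the exponent. The \emph{local density} of $F$ is
$$d(F)=\min_{e\in F}\ \max_{e'\in F,\ e'\neq e}|e\cap e'|.$$
He showed in \cite{Tuza92} that if one only asks that each new edge create a new copy of $F$, without requiring $F$-freeness, then the least number of edges is $\Theta(n^{d(F)})$. In particular, $sat(n,F)=\Omega(n^{d(F)})$. He conjectured that this lower bound has the right order (see \cite{Tuza92,Survey}).

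\begin{tuz}
For every $r$-graph $F$ with at least two edges there is a constant $c$ such that $sat(n,F)=cn^{d(F)}+O(n^{d(F)-1})$.
\end{tuz}

The closest earlier work on irregular behaviour for hypergraphs is due to Behague \cite{Beh}. She constructed finite families whose saturation number is $O(n)$ for some $n$ and $\Omega(n^{r-1})$ for others, depending on a divisibility condition. To our knowledge, no finite family was known to have a non-integer exponent.

We answer Pikhurko's Problem in the negative and show that the Local Density Conjecture fails even in the exponent. Following \cite{CF}, we treat arbitrary, finite and singleton families in turn. Our result for arbitrary families is as follows.

\begin{theorem}\label{arbfam}
Let $r\geq3$ and let $(\varepsilon_n)_{n\geq1}$ be a sequence of real numbers tending to $0$. There is a family $\cF$ of $r$-graphs with the following properties.
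\begin{enumerate}[(a)]
\item $sat(n,\cF)/n^{r-1}\to\infty$ as $n\to\infty$.
\item $sat(n,\cF)\geq n^{r-1+\varepsilon_n}$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

\begin{rem}
By (b), the bound $O(n^{r-1})$ cannot be repaired by a polylogarithmic factor, or by any other prescribed factor $n^{o(1)}$. We do not know whether some family satisfies $sat(n,\cF)\geq n^{r-1+c}$ for a constant $c>0$ and infinitely many $n$.
\end{rem}

For finite families, we show that Tur\'an problems of any uniformity can be encoded as saturation problems, already for $3$-graphs. As usual, $ex(N,\cH)$ denotes the largest number of edges in an $\cH$-free hypergraph of order $N$.

\begin{theorem}\label{finfam}
Let $\cH$ be a finite family of $q$-graphs without isolated vertices such that $ex(N,\cH)/N\to\infty$, and put $\nu(x)=\min\{N: ex(N,\cH)\geq x\}$. For all integers $r\geq3$ and $1\leq a\leq r-2$, there are a finite family $\cF$ of $r$-graphs and constants $c,C>0$ such that, for large $n$,
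$$c\,n^a\,\nu(cn)\leq sat(n,\cF)\leq C\,n^a\,\nu(n).$$
\end{theorem}

Together with a theorem of Frankl \cite{Fra}, this determines the rational exponents in every uniformity $r\geq 3$.

\begin{col}\label{rational}
Let $r\geq3$ and let $\alpha$ be rational. There is a finite family $\cF$ of $r$-graphs with $sat(n,\cF)=\Theta(n^\alpha)$ if and only if $\alpha=0$ or $1\leq\alpha\leq r-1$.
\end{col}

Growth rates strictly between powers of $n$ also occur.

\begin{col}\label{RScor}
There is a finite family $\cF$ of $3$-graphs with $sat(n,\cF)=n^{3/2+o(1)}$ and $sat(n,\cF)/n^{3/2}\to\infty$.
\end{col}

Our last result shows that one forbidden hypergraph is enough for a non-integer exponent.

\begin{theorem}\label{sinfam}
For all integers $r,\ell\geq3$ there is a connected $r$-graph $F$ on $3(r+\ell)$ vertices with $d(F)=r-2$ and
$$sat(n,F)=\Theta\left(n^{r-2+1/\ell}\right).$$
\end{theorem}

\begin{rem}
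For instance, there is a $3$-graph on $18$ vertices whose saturation number is $\Theta(n^{4/3})$, where the conjecture predicts $\Theta(n)$. We do not know whether all the exponents in Corollary \ref{rational} are attained by singleton families.
\end{rem}

Section \ref{arb} contains the proof of Theorem \ref{arbfam}, section \ref{fin} those of Theorem \ref{finfam} and its corollaries, and section \ref{sin} that of Theorem \ref{sinfam}. The three sections can be read independently. Throughout, $e(H)$ is the number of edges of $H$, and the \emph{degree} of a set of vertices is the number of edges containing it. Our upper bounds use the following observation. If an $\cF$-free $r$-graph on $n$ vertices has at most $M$ unblocked $r$-sets, its edges included, then adding edges greedily shows that $sat(n,\cF)\leq M$.

\section{Arbitrary families}\label{arb}

This section is devoted to Theorem \ref{arbfam}. Almost all of the work concerns $3$-graphs. For a graph $T$ and a set $S$ of further vertices, let $T*S$ be the $3$-graph with edges $e\cup\{z\}$, where $e\in T$ and $z\in S$. Let $K_{1,\Delta,\Delta}$ be the complete tripartite $3$-graph with parts of sizes $1$, $\Delta$ and $\Delta$.

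The family will be divided into levels $0,1,2,\dots$. In a $3$-graph with $O(n^2)$ edges, a typical triple can only be blocked by one of the first $O(1)$ levels. On the other hand, if level $j$ blocks many triples, then the $3$-graph must contain a member of level $0$ or of level $j+1$. As there is no last level, most triples remain unblocked.

Fix $0<\eta<1$. Put $\Delta=\lceil8/\eta\rceil+1$ and $\beta_1=1$, and for $j\geq1$ define
$$\delta_j=\frac{\eta}{2^j},\qquad L_j=\left\lceil\frac{2}{\beta_j}\right\rceil,\qquad R_j=\left\lceil\frac{2\Delta^{2L_j+1}}{\delta_j}\right\rceil,\qquad \beta_{j+1}=\frac{1}{4R_j\Delta^{R_j}}.$$
A \emph{$j$-tripod} is a graph formed by three paths of length $R_j$ that share only their first vertex, the \emph{centre}. A vertex is \emph{$j$-special} in a graph $G$ if it is within distance $2L_j$ of the centre of a $j$-tripod in $G$. A \emph{$j$-pattern} is a pair $(T,e)$, where $T$ is a connected graph with at most $5R_j$ edges and $e$ is an edge of $T$, such that either $e$ lies on a cycle of $T$ or an end of $e$ is $j$-special in $T-e$.

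Call a graph \emph{$j$-closed} if for each of its edges $e$ it has a subgraph $T$ such that $(T,e)$ is a $j$-pattern. The \emph{$j$-core} of $G$ is the union of its $j$-closed subgraphs, and is itself $j$-closed. Let $\mu(G)$ be the least number of edges whose removal turns $G$ into a forest.

\begin{lemma}\label{graphs}
Let $G$ be a graph on $n\geq1$ vertices and let $j\geq1$.
\begin{enumerate}[(a)]
\item If $\mu(G)\geq\beta_jn$, then the $j$-core of $G$ has an edge.
\item If $\mu(G)<2\beta_{j+1}n$ and $G$ has maximum degree at most $\Delta$, then at most $\delta_jn$ vertices are $j$-special in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\beta,L,R$ for $\beta_j,L_j,R_j$, and note that $R\geq2L$.

For (a), we may assume that $G$ has girth greater than $5R$, since a cycle of length at most $5R$ is $j$-closed. Then fewer than $n/(5R)\leq\beta n/2$ components contain a cycle. In the union of these components, the number of edges exceeds the number of vertices by at least $\mu(G)-\beta n/2\geq\beta n/2$. So we can take a minimal non-empty subgraph $G'$ with $e(G')\geq(1+\beta/2)|V(G')|$. It has a vertex of degree at least three. Deleting a vertex of degree at most one would preserve the inequality. So would deleting a path of $L$ vertices of degree two, as this removes at most $L+1\leq(1+\beta/2)L$ edges. Hence $G'$ contains neither.

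We show that $G'$ is $j$-closed. Let $xy$ be an edge of $G'$. The ball of radius $2R$ around $y$ in $G'$ induces a tree, and all the following paths stay inside it. Walk from $y$, away from $x$, and let $v_1$ and $v_2$ be the first two vertices of degree at least three that we meet, where possibly $v_1=y$. Then $v_1$ is within distance $L-1$ of $y$, and $v_2$ is within distance $L$ of $v_1$. There is a $j$-tripod with centre $v_2$ that avoids the edge $xy$: two of its paths continue away from $x$, and the third returns to $v_1$ and leaves it by a new edge, away from $x$. Let $T$ be the union of this tripod and the path from $x$ to $v_1$. Then $(T,xy)$ is a $j$-pattern.

For (b), we first show that a forest on $n$ vertices has at most $n/R$ centres of $j$-tripods. Root each component, and call a vertex \emph{tall} if it starts a descending path with $R$ vertices. The tall vertices form a rooted forest. Those with no tall child start disjoint paths with $R$ vertices, so there are at most $n/R$ of them. Hence at most $n/R$ vertices have two or more tall children, and every centre is such a vertex.

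An edge of $G$ lies in $j$-tripods with at most $2\Delta^R$ different centres. So $G$ has at most $n/R+2\Delta^R\mu(G)\leq2n/R$ centres. The number of $j$-special vertices is therefore at most $2\Delta^{2L+1}n/R\leq\delta_jn$.
\end{proof}

We can now define the family. Let $\Delta<m_1<m_2<\cdots$ be integers and put $\cG_0=\{K_{1,\Delta,\Delta}\}$. For $j\geq1$, let $\cG_j$ consist of all non-empty $3$-graphs $F$ without isolated vertices that have the following property:
\begin{quote}
every edge of $F$ can be written as $e\cup\{z\}$, where $T*S\subseteq F$ for some $j$-pattern $(T,e)$ and some set $S\ni z$ of size $m_j$.
\end{quote}
Let $\cG=\bigcup_{j\geq0}\cG_j$.

\begin{lemma}\label{few}
For every $J\geq1$ there is a positive integer $K_J$, depending only on $\eta$ and $J$, for which the following holds. Let $D$ and $n$ be integers with $2\leq D\leq m_{J+1}-2$ and $n\geq m_{J+1}D^{K_J}$. Then a $\cG$-free $3$-graph $H$ with $n$ vertices and at most $\eta Dn^2$ edges has at most $8\eta n^3$ blocked triples.
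\end{lemma}

\begin{proof}
Implied constants depend only on $\eta$ and $J$. We write $\poly$ for any quantity that is at most $D^{O(1)}$. By taking $K_J$ large, we may assume that $n$ exceeds each of the quantities $\poly\, m_{J+1}$ arising below.

Let $\varepsilon=D^{-k}$, where $k$ is a large constant depending on $\eta$ and $J$. Call a pair of vertices \emph{heavy} if its degree is at least $\varepsilon n$, and \emph{light} otherwise. Let $\Gamma$ be the graph of heavy pairs. For each vertex $z$, let $G_z$ be the graph on $V(H)$ formed by the heavy pairs $e$ with $e\cup\{z\}\in H$. Obtain $G'_z$ from $G_z$ by deleting every edge that meets a vertex of degree at least $\Delta$ in $G_z$.

\claim{1} The maximum degree of $\Gamma$ is at most $\poly$, and $\sum_z\big(e(G_z)-e(G'_z)\big)\leq\poly\, n$.

\pf We use the double counting of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. Put $d=\lceil2\Delta/\varepsilon\rceil$. Let $x$ be a vertex and $Y$ a set of at most $d$ vertices. As $H$ is $K_{1,\Delta,\Delta}$-free, there are fewer than $\Delta d^\Delta$ vertices $z$ such that $xyz\in H$ for at least $\Delta$ vertices $y\in Y$. If $Y$ consisted of $d$ neighbours of $x$ in $\Gamma$, then by averaging there would be at least $\varepsilon n/2\geq\Delta d^\Delta$ such vertices $z$. So $\Gamma$ has maximum degree less than $d$. Now take $Y$ to be the neighbourhood of $x$ in $\Gamma$. We find that $x$ has degree at least $\Delta$ in fewer than $\Delta d^\Delta$ of the graphs $G_z$. So at most $\Delta d^{\Delta+1}n$ edges are deleted in total.\done

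\claim{2} For $1\leq j\leq J+1$, all but at most $\poly\, m_j$ vertices $z$ satisfy $\mu(G'_z)<2\beta_jn$.

\pf Start with the graphs $G'_z$ and repeat the following step for as long as possible. Take a connected subgraph $T$ of $\Gamma$, with between $1$ and $5R_j$ edges, that lies in the $j$-cores of at least one but fewer than $m_j$ of the current graphs. Delete one edge of $T$ from each of those graphs. Cores can only shrink, so each $T$ is taken at most once. By Claim 1 there are at most $\poly\, n$ possible $T$. Hence at most $\poly\, m_jn$ edges are deleted in total.

Let $C_z$ be the $j$-core of the final graph for $z$, and let $F\subseteq H$ consist of the triples $e\cup\{z\}$ with $e\in C_z$. For every $e\in C_z$ there is a $j$-pattern $(T,e)$ with $T\subseteq C_z$. Since the process has stopped, $T$ lies in at least $m_j$ of the final cores. So $F\in\cG_j$ unless $F$ is empty. As $H$ is $\cG$-free, no $C_z$ has an edge. By Lemma \ref{graphs}(a), every final graph has $\mu<\beta_jn$. Thus each $G'_z$ with $\mu(G'_z)\geq2\beta_jn$ has lost more than $\beta_jn$ edges, and the claim follows.\done

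Call a triple \emph{typical} if its three pairs all have degree at most $D$. At most $3\eta n^2$ pairs have larger degree, so at most $3\eta n^3$ triples are not typical. A triple blocked by $\cG_j$, where $j\geq1$, contains a pair of degree at least $m_j-1$. Hence no typical triple is blocked by $\cG_j$ with $j>J$. The next two claims deal with the other levels.

\claim{3} At most $2\eta n^3$ typical triples are blocked by $\cG_0$.

\pf Such a triple can be written as $xyz$ so that there are sets $A$ and $B$ of size $\Delta-1$ with $xya,\ xzb,\ xab\in H$ for all $a\in A$ and $b\in B$.

Suppose first that all the pairs $xa$ are heavy, or that all the pairs $xb$ are. Then $x$ has degree at least $\Delta-1$ in $G_y$ or in $G_z$. A graph on $n$ vertices with $\mu<2n$ has fewer than $3n$ edges. So Claim 1 and the case $j=1$ of Claim 2 give
$$\sum_we(G_w)\leq3n^2+\poly\, m_1n\leq4n^2.$$
Hence there are at most $8n^2/(\Delta-1)\leq\eta n^2$ pairs $(x,w)$ such that $x$ has degree at least $\Delta-1$ in $G_w$. This case therefore accounts for at most $\eta n^3$ triples.

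In the remaining case some $xa$ and some $xb$ are light. Order the vertices, and fix $x$ and $1\leq i,i'\leq D$. Let $a(y)$ be the $i$th vertex forming an edge with $xy$, and let $b(z)$ be the $i'$th vertex forming an edge with $xz$, when these exist. Let $P$ be the set of pairs $(y,z)$ for which $xa(y)$ and $xb(z)$ are light and $xa(y)b(z)\in H$. Write $|P|=pn^2$.

By two applications of convexity, at least $p^{\Delta^2}n^{2\Delta}$ sequences $(y_1,\dots,y_\Delta,z_1,\dots,z_\Delta)$ have $(y_s,z_t)\in P$ for all $s$ and $t$. As $H$ is $K_{1,\Delta,\Delta}$-free, in each such sequence two of the $a(y_s)$ coincide or two of the $b(z_t)$ do. If $xa$ is light, then $a(y)=a$ for fewer than $\varepsilon n$ vertices $y$, and likewise for $b$. So there are at most $\Delta^2\varepsilon n^{2\Delta}$ such sequences, giving $p\leq(\Delta^2\varepsilon)^{1/\Delta^2}$. Summing over $x$, $i$ and $i'$, this case accounts for at most $D^2(\Delta^2\varepsilon)^{1/\Delta^2}n^3\leq\eta n^3$ triples, provided $k$ is large.\done

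\claim{4} For $1\leq j\leq J$, at most $3\delta_jn^3$ typical triples are blocked by $\cG_j$.

\pf Such a triple can be written as $xyz$ so that $T*S\subseteq H+xyz$ for some $j$-pattern $(T,xy)$ and some set $S\ni z$ of size $m_j>\Delta$. Choose $S'\subseteq S\setminus\{z\}$ of size $\Delta$. Every vertex of $S'$ forms an edge with $xy$, so given $xy$ there are at most $D^\Delta$ possibilities for $S'$. Consider the graph of pairs that form an edge with every vertex of $S'$. It contains $T$, and its maximum degree is less than $\Delta$ because $H$ is $K_{1,\Delta,\Delta}$-free. Since $T$ is connected and has bounded size, given $xy$ there are only $O(D^\Delta)$ possibilities for $T$.

Every edge of $T-xy$ forms an edge of $H$ with $z$. So the number of our triples for which $T-xy$ has a light edge is $O(D^\Delta\varepsilon n^3)$, which is at most $\delta_jn^3$ if $k$ is large. For the other triples we have $T-xy\subseteq G_z\subseteq\Gamma$, and one of the following holds.
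\begin{enumerate}[(i)]
\item The edge $xy$ lies on a cycle of $T$. Then $x$ and $y$ are within distance $5R_j$ in $\Gamma$. By Claim 1, there are at most $\poly\, n^2$ such triples.
\item The graph $T-xy$ is not contained in $G'_z$. Then $x$ or $y$ is within distance $5R_j$ in $\Gamma$ of an edge deleted from $G_z$. By Claim 1, there are at most $\poly\, n^2$ such triples.
\item One of $x$ and $y$ is $j$-special in $G'_z$. By Claim 2 for $j+1$ and Lemma \ref{graphs}(b), there are at most $\delta_jn^3+\poly\, m_{j+1}n^2$ such triples.
\end{enumerate}
The total is at most $2\delta_jn^3+\poly\, m_{J+1}n^2\leq3\delta_jn^3$.\done

Altogether, at most $\big(3\eta+2\eta+3\sum_j\delta_j\big)n^3\leq8\eta n^3$ triples are blocked.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arbfam}]
Take $\eta=1/(20\,r!)$ and $c=\eta^2/\binom r3$. Obtain $\cF$ from $\cG$ by giving each member $r-3$ new vertices and adding all of them to every edge. We show that
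\begin{equation}\label{main}
sat(n,\cF)>cDn^{r-1}
\end{equation}
whenever $J$, $D$ and $n$ are as in Lemma \ref{few} and $n$ is large in terms of $r$.

Suppose that $H$ is $\cF$-saturated, with $n$ vertices and at most $cDn^{r-1}\leq\eta n^r$ edges. For each $(r-3)$-set $U$, let $H_U$ be the $3$-graph on $V(H)$ whose edges are the triples $t$ with $U\cup t\in H$. Each $H_U$ is $\cG$-free, and each non-edge of $H$ has the form $U\cup t$ with $t$ blocked in $H_U$. Since $\sum_Ue(H_U)=\binom r3e(H)$, at most $\eta n^{r-3}$ sets $U$ have $e(H_U)>\eta Dn^2$. Applying Lemma \ref{few} to the other sets $U$, we get
$$\binom nr\leq\eta n^r+\eta n^{r-3}\cdot n^3+n^{r-3}\cdot8\eta n^3=\frac{n^r}{2\,r!}.$$
This is false for large $n$, which proves \eqref{main}.

For fixed $D\geq2$, choose $J$ with $m_{J+1}\geq D+2$. Then \eqref{main} holds for all large $n$, so (a) holds for every choice of the $m_j$.

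For (b), recall that $K_J$ does not depend on the $m_j$. Put $n_J=m_{J+1}^{K_J+1}$. Choose the integers $m_{J+1}$ in turn, so large that $\varepsilon_{n_J}\leq1/(2K_J+2)$ and $c(m_{J+1}-2)\geq m_{J+1}^{1/2}$. For large $J$, applying \eqref{main} with $D=m_{J+1}-2$ gives
$$sat(n_J,\cF)>m_{J+1}^{1/2}\,n_J^{r-1}\geq n_J^{r-1+\varepsilon_{n_J}},$$
as required.
\end{proof}

\section{Finite families}\label{fin}

Here we prove Theorem \ref{finfam} and then its two corollaries. The family forces linearly many vertices to choose distinct edges of an $\cH$-free $q$-graph. It also forces a typical $a$-set to lie in an edge with every vertex that these choices use.

\begin{proof}[Proof of Theorem \ref{finfam}]
Fix an $r$-graph $K$ that has no non-trivial automorphism and in which every vertex and every edge lies in a clique on $4r$ vertices. A large uniformly random $r$-graph has these properties with high probability. Fix disjoint sets $L_1,L_2,L_3\subseteq V(K)$ of sizes $r$, $r-1$ and $r-a$ respectively, and let $L$ be their union.

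In an $r$-graph containing $K$, we say that a set $S$ of $r+1-|L_i|$ vertices outside $K$ is \emph{tied to $L_i$} if $S\cup(L_i\setminus\{x\})$ is an edge for every $x\in L_i$. Thus single vertices can be tied to $L_1$, pairs to $L_2$ and $(a+1)$-sets to $L_3$. A vertex is \emph{marked} if it is tied to $L_1$. A vertex $z$ \emph{points to} a $q$-set $P$ if $z$ is marked and $\{z,h\}$ is tied to $L_2$ for every $h\in P$.

Let $\cF$ consist of all $r$-graphs of the following four types. In each case we include only the vertices and edges that the description requires.
\begin{enumerate}
\item The union of two distinct copies of $K$.
\item $K$ and two further edges $e\neq e'$ with $|e\cap e'|\geq a+1$, where $e$ has at least $a+2$ vertices outside $K$ or has $a+1$ marked vertices.
\item $K$ and distinct vertices $z_1,\dots,z_m$ pointing respectively to $q$-sets $P_1,\dots,P_m$ that contain none of the $z_i$. Here either $m=2$ and $P_1=P_2$, or the $P_i$ are the edges of a member of $\cH$.
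\item $K$, an edge $E$ and a $q$-set $P$, all three disjoint, with a vertex $z\in E$ and an $a$-set $A\subseteq E\setminus\{z\}$ such that $z$ points to $P$ and $A\cup\{h\}$ is tied to $L_3$ for every $h\in P$.
\end{enumerate}
This family is finite. Since each $|L_i|\geq2$, every edge of every member, apart from $E$ in type 4, shares at least $a+1$ vertices with another edge of that member.

We first prove the upper bound. Note that $\nu(n)=o(n)$. For large $n$, partition $n$ vertices as $V(K)\cup W\cup V$ with $|W|=\nu(n)$. Assign to the vertices $z\in V$ distinct edges $P(z)$ of an $\cH$-free $q$-graph on $W$. Let $H_0$ consist of
\begin{itemize}
\item the edges of $K$;
\item the edges that make each $z\in V$ point to $P(z)$;
\item all $r$-sets $e\not\subseteq V(K)$ with $|e\setminus L_3|\leq a+1$ and $|e\cap V|\leq a$.
\end{itemize}

\claim{1} $H_0$ is $\cF$-free.

\pf Edges of the last kind meet $L_3$, as $a+1<r$. So every edge not inside $V(K)$ meets $L$. Since $|L|\leq3r$, no vertex outside $K$ lies in a clique on $4r$ vertices. Hence the identity is the only embedding of $K$ in $H_0$. This excludes type 1, and also type 4, because no edge avoids $K$. The marked vertices are exactly those of $V$, and $z\in V$ points only to $P(z)$. This excludes type 3. Every edge has at most $a+1$ vertices outside $K$ and at most $a$ vertices in $V$, which excludes type 2.\done

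\claim{2} An $r$-set $e$ is blocked in $H_0$ if it has at least $a+2$ vertices outside $K$ or at least $a+1$ vertices in $V$.

\pf If $e\subseteq V$, then adding $e$ creates the $r$-graph of type 4, with $E=e$. Otherwise, $e$ has an $(a+1)$-subset contained in neither $V$ nor $V(K)$. Adding $r-a-1$ vertices of $L_3$ to this subset gives an edge $e'$ of $H_0$. So adding $e$ creates an $r$-graph of type 2.\done

There are $O(n^a\nu(n))$ other $r$-sets, which proves the upper bound.

For the lower bound, let $H$ be $\cF$-saturated with $n$ vertices and $Nn^a$ edges, where $n$ is large. Put $\theta=1/(16\,r!)$. As $\nu(n)=o(n)$, we may assume that $N/n$ is smaller than any given positive constant. At most $2^rNn^{r-1}$ of the $r$-sets share $a+1$ or more vertices with some edge, so at least $4\theta n^r$ do not. When one of the latter is added to $H$, it must play the role of $E$ in a copy of the $r$-graph of type 4. In particular, $H$ contains $K$. Since $H$ contains nothing of type 1, the embedding of $K$ is unique.

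Each pair $(A,z)$ arises from at most $n^{r-a-1}$ of these $r$-sets, so at least $4\theta n^{a+1}$ pairs arise. At most $\theta n^a$ sets $A$ have degree greater than $2^rN/\theta$. Hence some $A$ of degree at most $2^rN/\theta$ arises with at least $3\theta n$ vertices $z$. Let $W$ be the union of the edges containing $A$, so that $|W|\leq r2^rN/\theta\leq\theta n$. Each of these vertices $z$ points to a $q$-set $P(z)\subseteq W$, and at least $\theta n$ of them lie outside $W$. As $H$ contains nothing of type 3, the sets $P(z)$ for $z\notin W$ are distinct and form an $\cH$-free $q$-graph. Therefore $\nu(\theta n)\leq|W|\leq r2^rN/\theta$, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rational}]
Let $\cF$ be finite. Then $sat(n,\cF)=O(n^{r-1})$ by \cite{Pik1}. Let $v$ be the largest order of a member of $\cF$. If an $\cF$-saturated $r$-graph has at least $v+r$ isolated vertices, then it stays saturated when more are added. So $sat(n,\cF)$ is either bounded or always at least $(n-v-r)/r$. This shows that the condition on $\alpha$ is necessary.

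Conversely, if $\alpha\in\{0,1,\dots,r-1\}$, forbid two edges that share at least $\alpha$ vertices. In a saturated $r$-graph, each $\alpha$-set lies in at most one edge and each $r$-set shares at least $\alpha$ vertices with some edge. So there are $\Theta(n^\alpha)$ edges.

Otherwise, write $\alpha=a+1/\tau$ with $a\in\{1,\dots,r-2\}$ and $\tau>1$ rational. Frankl \cite{Fra} proved that for every rational $\tau\geq1$ there are $q$ and $I\subseteq\{0,\dots,q-1\}$ such that the largest $q$-graph on $N$ vertices with all pairwise intersection sizes in $I$ has $\Theta(N^\tau)$ edges. Let $\cH$ consist of the pairs of distinct $q$-sets whose intersection size is not in $I$. Then $\nu(x)=\Theta(x^{1/\tau})$, and Theorem \ref{finfam} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{RScor}]
Let $\cH$ consist of the $3$-graphs with three edges, at most six vertices and no isolated vertices. Ruzsa and Szemer\'edi \cite{RS} proved that $N^{2-o(1)}\leq ex(N,\cH)=o(N^2)$. So $\nu(x)=x^{1/2+o(1)}$ and $\nu(x)/x^{1/2}\to\infty$. Apply Theorem \ref{finfam} with $r=3$ and $a=1$.
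\end{proof}

\section{Singleton families}\label{sin}

It remains to prove Theorem \ref{sinfam}. As in section \ref{fin}, most $r$-sets can only be blocked through one special edge $E$, and this forces many vertices to point to small sets. However, we can no longer forbid other hypergraphs to keep these sets apart. Instead, we design $F$ so that it can be reassembled from copies of $F-E$ whose sets overlap too much.

Let $Q$ be the $3$-graph on the $3\ell+3$ vertices
$$a,\ b,\ c,\ u,\quad v_0,\dots,v_\ell,\quad x_1,\dots,x_{\ell-1},\quad y_1,\dots,y_{\ell-1}$$
whose edges are $abc$, all the triples $cuv_i$ and all the triples $cx_iy_j$. Let $G$ be the graph on the same vertices whose edges are $au$, all the pairs $bv_i$ and $uv_i$, and all the pairs $cw$ with $w\notin\{a,b,c\}$. Note that $G$ has no isolated vertices.

Take disjoint sets $T$ and $K$ of new vertices, with $|T|=r-3$ and $|K|=2r$. Fix distinct vertices $\gamma,\gamma'\in K$ and an $(r-1)$-set $L\subseteq K\setminus\{\gamma,\gamma'\}$. Let $F$ be the $r$-graph with the following edges.
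\begin{enumerate}
\item All $r$-subsets of $K$.
\item $L\cup\{t\}$ for every $t\in T$.
\item $T\cup e$ for every $e\in Q$.
\item $T\cup e\cup\{\gamma\}$ and $T\cup e\cup\{\gamma'\}$ for every $e\in G$.
\end{enumerate}
Then $F$ is connected and has $3(r+\ell)$ vertices. The largest intersection of the edge $E=T\cup\{a,b,c\}$ with another edge has size $r-2$. Every other edge shares $r-1$ vertices with another edge. Hence $d(F)=r-2$, and Theorem \ref{sinfam} follows from the next two lemmas.

\begin{lemma}\label{lower}
$sat(n,F)=\Omega(n^{r-2+1/\ell})$.
\end{lemma}

\begin{proof}
Let $H$ be $F$-saturated with $n$ vertices and $Nn^{r-2}$ edges. Suppose that $n$ is large and that $N\leq\varepsilon n^{1/\ell}$, where $\varepsilon>0$ is small in terms of $r$ and $\ell$. We will find a copy of $F$ in $H$, a contradiction.

Put $\theta=1/(4\,r!)$ and $C=r^2/\theta$. At most $rNn^{r-1}=o(n^r)$ of the $r$-sets share $r-1$ or more vertices with an edge. At most $\theta n^r$ of them contain an $(r-2)$-set of degree greater than $CN$. So at least $\theta n^r$ do neither. When one of these is added to $H$, it must play the role of $E$. It is therefore the image of $E$ under an embedding of $F-E$ in $H$.

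By the pigeonhole principle, we obtain a set $Z$ of at least $\theta n$ vertices and, for each $z\in Z$, an embedding $f_z$ of $F-E$ in $H$ with $f_z(c)=z$, such that all the $f_z$ agree on $T\cup\{a,b\}$. Moreover, the common images $A$ of $T\cup\{a\}$ and $B$ of $T\cup\{b\}$ have degree at most $CN$.

Let
$$U=\{\gamma,\gamma',u,v_0,v_\ell\}\qquad\text{and}\qquad U'=\{\gamma,\gamma',u,v_1,\dots,v_{\ell-1}\}.$$
Under $f_z$, the pair $\gamma u$ forms an edge with $A$, and each of the pairs $\gamma v_i$ and $\gamma'v_i$ forms an edge with $B$. So each of these pairs has at most $2CN$ possible ordered images. Three of these pairs cover $U$, and $\ell$ of them cover $U'$. Since $\ell\geq3$, the maps $f_z$ have at most $(2CN)^\ell$ different restrictions to each of $U$ and $U'$.

Let $M=2|V(F)|$. As $\varepsilon$ is small, $|Z|>2M(2CN)^\ell$. So there is $z\in Z$ such that $f=f_z$ agrees with at least $M$ of the embeddings on $U$, and with at least $M$ of them on $U'$. We can therefore choose distinct vertices $z_0,\dots,z_\ell,z'_1,\dots,z'_{\ell-1}\in Z$ outside the image of $f$, such that each $f_{z_i}$ agrees with $f$ on $U$ and each $f_{z'_j}$ agrees with $f$ on $U'$.

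Define an injection $g\colon V(F)\to V(H)$ by setting $g=f$ on $T\cup K$ and
\begin{gather*}
g(a)=z,\qquad g(b)=f(v_\ell),\qquad g(c)=f(u),\qquad g(u)=f(v_0),\\
g(v_i)=z_i,\qquad g(x_i)=f(v_i),\qquad g(y_j)=z'_j.
\end{gather*}
The images of the edges of $Q$ are
$$g(abc)=f(cuv_\ell),\qquad g(cuv_i)=f_{z_i}(cuv_0),\qquad g(cx_iy_j)=f_{z'_j}(cuv_i).$$
The images of the edges of $G$ are
\begin{gather*}
g(au)=f(cv_0),\qquad g(bv_i)=f_{z_i}(cv_\ell),\qquad g(uv_i)=f_{z_i}(cv_0),\\
g(cu)=f(uv_0),\qquad g(cv_i)=f_{z_i}(cu),\qquad g(cx_i)=f(uv_i),\qquad g(cy_j)=f_{z'_j}(cu).
\end{gather*}
Each right-hand side is the image of an edge of $Q-abc$ or of $G$, under an embedding of $F-E$ that agrees with $g$ on $T\cup\{\gamma,\gamma'\}$. So $g$ embeds $F$ in $H$.
\end{proof}

\begin{lemma}\label{upper}
$sat(n,F)=O(n^{r-2+1/\ell})$.
\end{lemma}

\begin{proof}
We use a bounded number of copies of one structure, which we call \emph{systems}. A single system blocks almost all $r$-sets. The other systems are needed for the $r$-sets that meet its own vertices.

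Let $n$ be large and let $N$ be a prime with $n^{1/\ell}\leq N\leq2n^{1/\ell}$. Let $M$ be a large constant. For $1\leq i\leq M$, system $i$ has two disjoint sets of vertices of its own. The first is a copy $K_i$ of $K$, with corresponding $\gamma_i$, $\gamma'_i$ and $L_i$. The second is a set $W_i$ of \emph{hubs}, divided into $3\ell+1$ parts of size $N$. The \emph{classes} of system $i$ are these parts and the one-element subsets of $K_i$. Let $V$ be a set of further vertices that brings the total to $n$, and regard $V$ as a subset of $\mathbb{Z}_n$.

For each $i$ and each $s\in\mathbb{Z}_n$, choose a set $P_i(s)\subseteq W_i$ with one vertex in each part, so that
\begin{equation}\label{code}
|P_i(s)\cap P_i(s')|<\ell\qquad\text{whenever } s\neq s'.
\end{equation}
This is the usual Reed--Solomon construction: evaluate $n\leq N^\ell$ distinct polynomials over $\mathbb{F}_N$ of degree less than $\ell$ at $3\ell+1$ fixed points. For $Z\subseteq V$, write $P_i(Z)=P_i\big(\sum_{z\in Z}z\big)$.

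Let each system select exactly one class from every other system, in such a way that any two classes from different systems are both selected by some third system. Independent uniform choices achieve this with positive probability. Indeed, with $k=3\ell+1+2r$ classes per system, the probability of failure is at most $(kM)^2(1-k^{-2})^{M-2}$, which is less than $1$ for large $M$. Let $S_i$ be the union of $V$, $W_i$ and the classes selected by system $i$. Note that $S_i\cap K_i=\emptyset$.

Let $H_0$ be the $r$-graph in which system $i$ contributes all $r$-sets of the following four types.
\begin{enumerate}
\item Subsets of $K_i$.
\item $L_i\cup\{z\}$, where $z\in V$.
\item $Z\cup\{h,h'\}$, where $Z\subseteq V$, $|Z|=r-2$ and $h,h'\in P_i(Z)$.
\item $Z\cup\{\kappa,h,w\}$, where $Z\subseteq V$, $|Z|=r-3$, $\kappa\in\{\gamma_i,\gamma'_i\}$, $h\in W_i$ and $w\in S_i$.
\end{enumerate}
We will use three immediate properties of $H_0$.
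\begin{enumerate}[(i)]
\item Every edge contains at most two hubs and at most $r-2$ vertices of $V$.
\item An edge with two or more vertices in $K_i$ belongs to system $i$ and has type 1 or 2.
\item Every edge of system $i$ meets at least two classes of system $i$.
\end{enumerate}

\claim{1} $H_0$ is $F$-free.

\pf Suppose that $g$ embeds $F$ in $H_0$. By (i), the clique $g(K)$ has at least $r$ vertices in $\bigcup_iK_i$. Only edges of type 1 lie inside this union, so these vertices all belong to one $K_i$. Some $r-1$ of them form a set other than $L_i$. By (ii), this set forms no edge with a vertex outside $K_i$. Hence $g(K)=K_i$. Applying (ii) to the images of the edges $L\cup\{t\}$ gives $g(T)\subseteq V$.

Next we show that $g(V(Q))\subseteq S_i$. Let $e\in G$. The edges $g(T\cup e\cup\{\gamma\})$ and $g(T\cup e\cup\{\gamma'\})$ each have exactly one vertex in $K_i$, so both have type 4. Suppose that the first belongs to a system $j\neq i$. Then $g(\gamma)\in S_j$, and $g(e)$ consists of a vertex of $K_j$ and a vertex of $W_j$. The only hub of the second edge thus lies in $W_j$. So this edge also belongs to system $j$, and $g(\gamma')\in S_j$. But $S_j$ contains at most one vertex of $K_i$. Hence the first edge belongs to system $i$, and $g(e)\subseteq S_i$. As $G$ has no isolated vertices, $g(V(Q))\subseteq S_i$.

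By (iii), the only edges inside $S_i$ are the edges of type 3 of system $i$. So $g$ sends every edge of $Q$ to a triple $zhh'$ with $z\in V$ and $h,h'\in P_i(g(T)\cup\{z\})$. If $g(c)\in V$, then the other $3\ell+2$ vertices of $Q$ are all sent into one set of size $3\ell+1$, which is impossible. So $g(c)$ is a hub, and exactly one vertex of each pair $x_jy_{j'}$ is sent to $V$. Thus one of the sets $\{x_1,\dots,x_{\ell-1}\}$ and $\{y_1,\dots,y_{\ell-1}\}$ is sent into $V$, and the other into $W_i$. The latter set and $c$ give $\ell$ hubs that lie in $P_i(g(T)\cup\{z\})$ for $\ell-1\geq2$ different vertices $z\in V\setminus g(T)$. This contradicts \eqref{code}.\done

\claim{2} Let $Z\cup\{w,w'\}$ be an $r$-set, where $Z\subseteq V$ and $|Z|=r-2$. If for some $i$ the vertices $w$ and $w'$ both lie in $S_i$ but do not both lie in $P_i(Z)$, then this $r$-set is blocked.

\pf Send $T\cup\{c\}$ onto $Z$, send $a$ and $b$ to $w$ and $w'$, and send $K$ to its copy $K_i$. The set $P_i(Z)\setminus\{w,w'\}$ has at least $3\ell$ vertices, so we can send the other $3\ell$ vertices of $Q$ injectively into it. Every edge of $Q-abc$ goes to a vertex of $Z$ and two vertices of $P_i(Z)$. Every edge of $G$ goes to a pair in $S_i$ that meets $W_i$. So each edge of $F-E$ goes to an edge of system $i$, and $E$ goes to $Z\cup\{w,w'\}$.\done

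Finally, we count the unblocked $r$-sets. There are $O(N)$ vertices outside $V$, so the number of $r$-sets with at least three such vertices is $O(n^{r-3}N^3)=O(n^{r-2})$. Every other $r$-set has the form $Z\cup\{w,w'\}$ with $Z\subseteq V$. If $w$ and $w'$ do not belong to a common system, then both lie in $S_i$ for some system $i$ that contains neither of them, and Claim 2 applies. If both lie in $W_i$, then Claim 2 applies unless both lie in $P_i(Z)$, which leaves $O(n^{r-2})$ sets. In the remaining case, both belong to system $i$ and one lies in $K_i$. There are $O(n^{r-2}N)$ such sets. Hence $sat(n,F)=O(n^{r-2}N)=O(n^{r-2+1/\ell})$.
\end{proof}

\end{document}
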